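# Compact Monotone Tree Drawings for Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikonomou and Symvonis showed that every rooted ordered tree with $n$ vertices has a monotone drawing on an $n\times n$ grid that puts the root at the origin, stays in the first quadrant and respects the order. Under the same conventions we reduce the area to $O(nh)$, where $h$ is the depth of the tree. In fact, every grid of width $W$ and height $H$ with $W,H\ge 2h$ and $WH\ge 16nh$ suffices. For all $n$ and $h$, these conditions are optimal up to constant factors, even if the three conventions are dropped.

We then refine the bound. Let $M_z$ be the number of edges that start a longest downward path of exactly $z$ edges, and let $\Psi=\sum_z\sqrt{M_z}\le\sqrt{nh}$. We show that side $O(\Psi\sqrt{\log\log n})$ suffices and that the factor $\sqrt{\log\log n}$ cannot be removed. Balanced trees get linear area. Finally, we compute a smallest monotone drawing of any ordered tree in polynomial time.

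## 1 Introduction

A *grid drawing* of a tree places the vertices at distinct integer points and joins adjacent vertices by segments. A path is *monotone* if some linear function increases strictly along it. A drawing of a tree is *monotone* if all of its paths are.

Angelini et al. [1] introduced these drawings and obtained grids of size $O(n^{1.6})\times O(n^{1.6})$ and $O(n)\times O(n^2)$. Kindermann et al. [10] used Farey sequences to reach side $O(n^{1.5})$. He and He lowered the side to $O(n^{1.205})$ [4], then to $O(n\log n)$ [5], and then to $12n$ [6]. They also exhibited a tree that needs an $\frac n9\times\frac n9$ grid. Oikonomou and Symvonis [11] achieved $n\times n$ for rooted ordered trees, $(n+1)\times(\frac n2+1)$ for unrooted ordered trees, and $\lfloor\frac34(n+2)\rfloor\times\lfloor\frac34(n+2)\rfloor$ when the order may be changed. More recent work [2, 7] concerns the number of directions of monotonicity.

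These bounds depend on $n$ alone, and the tree behind the lower bound has depth $\Omega(n)$. They leave open how much room other trees need. For a tree of depth $h$, the short edge vectors of [10] give side $O(h\sqrt n)$. Combined with the path drawing of [6], they give side $O(h\sqrt\ell)$, where $\ell$ is the number of leaves. For depth $\sqrt n$ and $\Theta(n)$ leaves, these estimates still give quadratic area.

**Our Contribution:**

- *Depth.* We replace the $n\times n$ bound of [11] by side $\min\{n-1,\ h+\frac{n-1}2,\ 4\sqrt{nh}\}$, under the same drawing conventions (Theorem 3.3). The area is subquadratic whenever $h=o(n)$. We determine, up to constant factors, all rectangular grids that accommodate every tree with given $n$ and $h$ (Theorems 3.3 and 4.2).
- *Profile.* Every rooted ordered tree has such a drawing of side $O(\Psi\sqrt{\log\log h})$ (Theorem 5.2). One might expect $O(\Psi)$ to be the truth. It is not: some ordered trees need side $\Omega(\Psi\sqrt{\log\log n})$ in every order-preserving monotone drawing (Theorem 6.2). Both results come from an exact min–max formula (Lemma 5.1).
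- *Individual trees.* For ordered trees, the exact optimum can be computed in polynomial time (Theorem 7.1).

We do not determine the leading constant of the $\Theta(\sqrt{nh})$ bound. For $h=o(n)$ we locate it within a factor of two (Proposition 4.3).

Several ingredients come from earlier work. Splitting a range in proportion to subtree sizes is due to [11]. Taking primitive vectors from a box of chosen aspect ratio is suggested in [10]. Giving short vectors to long paths, and using a subdivided star as a lower bound, go back to [6].

Section 2 contains the preliminaries. Section 3 gives the algorithm for trees of given depth, and Section 4 the lower bounds. Sections 5 and 6 treat the profile. Section 7 presents the exact algorithm, and Section 8 lists open problems.

## 2 Definitions and Preliminaries

Let $T$ be a rooted tree with $n\ge2$ vertices and $m=n-1$ edges, all directed away from the root. Its *depth* $h$ is the largest number of edges on a downward path. The *branch* $T_e$ consists of the edge $e$ and everything below it, and $|T_e|$ is its number of edges. Edges with the same tail are *siblings*. An *antichain* is a set of edges none of which lies below another.

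The *rank* of $e$ is the largest number of edges on a downward path starting with $e$. Let $M_z$ be the number of edges of rank $z$. We call $(M_1,\dots,M_h)$ the *profile* of $T$ and put
$$\Psi(T)=\sum_{z=1}^h\sqrt{M_z}.$$
Since $\sum_z M_z=m$, the Cauchy–Schwarz inequality gives $\Psi\le\sqrt{mh}$.

**Observation 2.1.** *The edges of rank $z$ form an antichain. Every antichain of edges of rank at least $z$ has at most $M_z$ members. In particular, $M_1\ge M_2\ge\cdots$.*

Indeed, ranks decrease strictly downwards. The branches of an antichain are edge-disjoint, and each branch of rank at least $z$ contains an edge of rank $z$.

Width $W$ and height $H$ are measured as distances, so a drawing occupies a grid of $(W+1)\times(H+1)$ points. Its *side* is $\max\{W,H\}$. The *vector* of an edge is its head minus its tail.

A drawing of an ordered tree is *order-preserving* if, counterclockwise around each vertex, the edge to the parent is followed by the edges to the children in their given order. At the root the order is cyclic. A drawing is *traditional* if the root is at the origin, every edge vector has two positive coordinates, and siblings appear in their given order by increasing slope. The $n\times n$ drawings of [11] are traditional.

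Logarithms are binary. Inside asymptotic notation, $\log$ and $\log\log$ are read as at least $1$.

### 2.1 Ranges in Monotone Tree Drawings

Every monotone drawing of a tree is planar [1], so we never need to check crossings. A path is monotone exactly when its vectors, oriented along the path, lie in an open half-plane bounded by a line through the origin. This also forces its vertices to be distinct.

The *span* of a monotone downward path is the shortest closed arc of directions that contains its vectors. It is shorter than $\pi$. If all downward paths are monotone, the *range* $R(e)$ is the union of the spans of the downward paths starting with $e$. It is a closed arc that contains the direction of $e$ and avoids the opposite direction.

The next lemma is a variant of conditions used in [1, 2].

**Lemma 2.2.** *An assignment of nonzero vectors to the edges gives a monotone drawing if and only if all downward paths are monotone and siblings have disjoint ranges. In that case the ranges of any antichain are pairwise disjoint.*

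*Proof.* A path that is not downward in either direction is the reverse of a downward path $P$ followed by a downward path $P'$, where $P$ and $P'$ start with distinct siblings. It is monotone if and only if some linear function is negative on the vectors of $P$ and positive on those of $P'$. Two closed arcs shorter than $\pi$ can be separated in this way exactly when they are disjoint. This proves the equivalence.

The last statement follows because $R(f)\subseteq R(e)$ whenever $f$ lies below $e$. ∎

If all vectors have positive coordinates, then $R(e)$ runs from the smallest to the largest slope in $T_e$. This gives the following form of the slope-disjointness condition of [1].

**Corollary 2.3.** *Suppose that the root is at the origin and all edge vectors have positive coordinates. The drawing is monotone and traditional if and only if, whenever $e$ precedes its sibling $f$, all slopes in $T_e$ are smaller than all slopes in $T_f$.*

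### 2.2 Locating Points on the Grid

An integer vector is *primitive* if its coordinates are coprime.

**Lemma 2.4.** *For integers $X,Y\ge1$, more than $XY/2$ vectors in $[1,X]\times[1,Y]$ are primitive.*

*Proof.* Every other integer vector in the box is divisible by a prime. So there are at most $XY\sum_p p^{-2}\le XY\left(\frac14+\frac{\pi^2}8-1\right)<XY/2$ of them. ∎

For an open interval $I\subseteq(0,1)$, let $q(I)$ be the least denominator of a fraction in $I$, with $q(\emptyset)=\infty$.

**Lemma 2.5.** *Let $K>0$. If $N$ disjoint open intervals in $(0,1)$ all satisfy $q(I)>K$, then their total length is at most $6\sqrt N/K$.*

*Proof.* We may assume $N,K\ge1$. The intervals lie in at most $N$ gaps of the Farey sequence of order $\lfloor K\rfloor$. A gap whose ends have denominators $p\le q$ has length $1/(pq)$, and $p+q\ge\lfloor K\rfloor+1>K$ [3, Chapter III]. Its length is therefore less than $2/(pK)$.

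Each value of $p$ occurs for at most $2p$ gaps. Hence the gaps with $p\le\sqrt N$ have total length at most $4\sqrt N/K$. The at most $N$ remaining gaps have total length at most $2\sqrt N/K$. ∎

## 3 One-Quadrant Drawings of Rooted Ordered Trees of Given Depth

We divide an interval among the edges as in [11]. The difference is in how the interval is mapped to directions: every gap between consecutive short primitive vectors receives the same share, whatever its angle.

**Strategy 1.** Give the root the interval $(0,1)$. At each non-leaf vertex, split its interval into consecutive open intervals $I_e$, one for each outgoing edge $e$ in the given order, with lengths $w_e$ proportional to $|T_e|$. The head of $e$ receives $I_e$.

**Lemma 3.1.** *Along every path from the root to a leaf, $\sum_e 1/w_e=m$.*

*Proof.* The first edge satisfies $|T_e|/w_e=m$. If $f$ follows $e$, then $w_f=w_e|T_f|/(|T_e|-1)$, so
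$$\frac{|T_f|}{w_f}=\frac{|T_e|}{w_e}-\frac1{w_e}.$$
The last edge has $|T_e|=1$, and the sum telescopes. ∎

**Algorithm 1.** The input is a rooted ordered tree and two integers $X,Y\ge1$.

1. List the primitive vectors in $[0,X]\times[0,Y]$ counterclockwise as $u_0=(1,0),u_1,\dots,u_N=(0,1)$.
2. Apply Strategy 1. Let $J_e\subseteq(0,N)$ be $I_e$ scaled by $N$.
3. If $J_e$ contains an integer $i$, give $e$ the vector $u_i$.
4. Otherwise $J_e\subseteq(i,i+1)$ for some integer $i$. Put $q=\lfloor 1/(Nw_e)\rfloor+1$. Choose an integer $p$ with $i+p/q\in J_e$, and give $e$ the vector $(q-p)u_i+p\,u_{i+1}$.
5. Place the root at the origin.

**Lemma 3.2.** *Algorithm 1 produces a traditional monotone drawing of width at most $X(h+m/N)$ and height at most $Y(h+m/N)$.*

*Proof.* In Step 4 the interval $J_e$ is longer than $1/q$, so $p$ exists, and $0<p<q$.

Associate with the number $i+s$, for $0\le s\le1$, the direction of $(1-s)u_i+s\,u_{i+1}$. This maps $(0,N)$ increasingly onto the directions of the open first quadrant. Every edge in $T_e$ receives a direction from the image of $J_e$. Hence Corollary 2.3 applies.

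In both Steps 3 and 4, the coordinates of the vector of $e$ are at most $X\left(1+\frac1{Nw_e}\right)$ and $Y\left(1+\frac1{Nw_e}\right)$. Sum these bounds along a path from the root and apply Lemma 3.1. ∎

**Theorem 3.3.** *Let $T$ be a rooted ordered tree with $m$ edges and depth $h$. If*
$$W\ge2h,\qquad H\ge2h,\qquad WH\ge16mh,$$
*then $T$ has a traditional monotone drawing of width at most $W$ and height at most $H$. Moreover, $T$ has such a drawing of side at most $\min\{m,\ h+m/2,\ 4\sqrt{mh}\}$.*

*Proof.* Take $X=\lfloor W/(2h)\rfloor\ge W/(4h)$ and $Y=\lfloor H/(2h)\rfloor\ge H/(4h)$. By Lemma 2.4, $N>XY/2$. The width is therefore at most
$$Xh+\frac{2m}{Y}\le\frac W2+\frac{8mh}H\le W.$$
The height is bounded symmetrically. The choice $W=H=4\sqrt{mh}$ gives the last term of the minimum.

For the other two terms take $X=Y=1$, so that $N=2$. Lemma 3.2 gives side at most $h+m/2$. In Step 3 the coordinates equal $1\le1/w_e$. In Step 4 we have $w_e\le\frac12$, so they are at most $1+\frac1{2w_e}\le 1/w_e$. By Lemma 3.1 the side is at most $m$. ∎

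An unrooted ordered tree of diameter $D$ can be rooted at a center, where $h=\lceil D/2\rceil$. It thus has an order-preserving monotone drawing of area $O(nD)$.

## 4 Lower Bounds for Arbitrary Monotone Drawings

In this section the drawing may use all four quadrants and any order of the children.

**Lemma 4.1.** *If $M_z\ge3$, then every monotone grid drawing of $T$ satisfies $W,H\ge z$ and $WH\ge z^2M_z/12$.*

*Proof.* For each edge of rank $z$, fix a downward path of $z$ edges starting with it. By Lemma 2.2, the spans of these $M_z$ paths are disjoint.

At most two spans contain a vertical direction. Along any other path, the $x$-coordinates of the vectors are nonzero integers of one sign. Hence $W\ge z$, and likewise $H\ge z$.

At least $M_z-4$ spans avoid all four axis directions, so each of them lies in an open quadrant. Along such a path $\sum|x|\le W$ and $\sum|y|\le H$. One of its vectors therefore lies in the diamond
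$$\frac{|x|}W+\frac{|y|}H\le\frac2z.$$
These vectors are distinct and have nonzero coordinates. Assign to each the unit square of which it is the corner farthest from the origin. The squares are distinct and lie in the diamond, whose area is $8WH/z^2$. Thus $M_z\le4+8WH/z^2\le12WH/z^2$. ∎

**Theorem 4.2.** *Let $m\ge3$ and $1\le h\le m$, and put $z=\min\{h,\lfloor m/3\rfloor\}\ge h/5$. There is a tree with $m$ edges and depth at most $h$ for which every monotone grid drawing satisfies*
$$W\ge z,\qquad H\ge z,\qquad WH\ge mz/16.$$

*Proof.* Attach $k=\lfloor m/z\rfloor\ge3$ paths of $z$ edges to the root, and attach the remaining edges to the root as leaves. Then $M_z\ge k\ge 3m/(4z)$, and Lemma 4.1 applies. ∎

So the conditions of Theorem 3.3 are optimal up to constant factors for all $m$ and $h$. For square grids we can say more about the constants.

**Proposition 4.3.** *Let $m/h\to\infty$. Every rooted ordered tree with $m$ edges and depth at most $h$ has a traditional monotone drawing of side $(2+o(1))\,\pi\sqrt{mh/6}$. Some such tree needs side $(1-o(1))\,\pi\sqrt{mh/6}$ in every monotone drawing.*

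*Proof.* We use the standard fact that an axis-parallel square of side $Q$ containing the origin holds $(6/\pi^2+o(1))Q^2$ primitive vectors as $Q\to\infty$. For the upper bound, apply Lemma 3.2 with $X=Y=\lceil\pi\sqrt{m/(6h)}\,\rceil$. Then $m/N=(1+o(1))h$.

For the lower bound, take the tree of Theorem 4.2, with $k=\lfloor m/h\rfloor$ paths. Place its root at the origin and enclose the drawing in the interior of an axis-parallel square of side $s$. At most four of the $k$ spans contain the direction of a corner. Every other span lies in the cone over one side of the square, and inside that cone the square is defined by one linear inequality. By averaging, one of the $h$ vectors of the path lies in the square scaled by $1/h$. So does the primitive vector in its direction. These primitive vectors are distinct, and hence $k-4\le(6/\pi^2+o(1))(s/h)^2$. ∎

The next proposition shows that $\Psi$ is the natural quantity to aim for once the whole profile is known.

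**Proposition 4.4.** *For all integers $\mu_1\ge\dots\ge\mu_h\ge1$, there is a tree of depth $h$ with $M_z\le\mu_z$ for all $z$, every monotone grid drawing of which has side $\Omega\big(\sum_{z:\,\mu_z\ge8}\sqrt{\mu_z}\big)$.*

*Proof.* Let $M_z$ be $\mu_z$ rounded down to a power of two. Give the root $M_h$ outgoing edges, and give the head of each edge of rank $z+1$ exactly $M_z/M_{z+1}$ outgoing edges.

Let $z_0$ be the largest $z$ with $M_z\ge8$; if there is none, the claim is empty. At least half of the edges of rank $z_0$ have ranges inside open quadrants. Consider only their branches. For each $z\le z_0$, they contain at least $M_z/2$ edges of rank $z$. These edges have distinct integer vectors, so their average value of $|x|+|y|$ is $\Omega(\sqrt{\mu_z})$.

A uniformly random leaf of these branches lies below a uniformly random such edge. Hence some downward path in these branches has $\sum(|x|+|y|)=\Omega(\sum_{z\le z_0}\sqrt{\mu_z})$. Its vectors lie in one quadrant, so this sum is at most $W+H$. ∎

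## 5 One-Quadrant Drawings Adapted to the Profile

We identify a reduced fraction $p/q\in(0,1)$ with the vector $(q-p,p)$. Its slope increases with $p/q$, and its coordinates add up to $q$.

A *labeling* assigns such a fraction to every edge so that, whenever $e$ precedes its sibling $f$, all labels in $T_e$ are smaller than all labels in $T_f$. The *cost* of a leaf is the sum of the denominators on its path from the root. Let $S(T)$ be the minimum, over all labelings, of the largest cost of a leaf. By Corollary 2.3, $S(T)$ is the least possible value of $\max(x+y)$ over the vertices of a traditional monotone grid drawing. In particular, side $S(T)$ suffices.

The dual object is a *subdivision*, which assigns an open interval $I_e$, possibly empty, to every edge. The root has the interval $(0,1)$, and the head of $e$ has $I_e$. If a vertex has interval $(\alpha,\beta)$ and outgoing edges $e_1,\dots,e_k$ with $k\ge1$, we require
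$$I_{e_i}=(\beta_{i-1},\beta_i)\quad\text{for some}\quad\alpha=\beta_0\le\beta_1\le\dots\le\beta_k=\beta.$$
The *price* of a vertex is the sum of $q(I_e)$ over its path from the root.

**Lemma 5.1.** *$S(T)$ equals the maximum, over all subdivisions, of the smallest price of a leaf.*

*Proof.* First fix an optimal labeling and any subdivision. We walk down from the root, keeping all labels below the current vertex inside its interval. At a non-leaf vertex, take the first $i$ for which all labels in $T_{e_i}$ are smaller than $\beta_i$. The index $k$ qualifies, so $i$ exists. If $i>1$, then $T_{e_{i-1}}$ has a label that is at least $\beta_{i-1}$. In either case all labels in $T_{e_i}$ lie in $I_{e_i}$, and the label of $e_i$ has denominator at least $q(I_{e_i})$. Following $e_i$ and repeating, we reach a leaf whose price is at most its cost, and so at most $S(T)$.

For the converse we prove the following claim by induction, counting costs and prices from $v$.

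> If the subtree rooted at $v$ has no labeling inside $(\alpha,\beta)$ with all costs at most $B$, then it has a subdivision of $(\alpha,\beta)$ in which every leaf has price greater than $B$.

Applied to the root with $B=S(T)-1$, the claim proves the lemma. If $v$ is a leaf, the hypothesis means $B<0$, and the claim holds.

Otherwise put $\beta_0=\alpha$ and $\beta_k=\beta$. For $i=1,\dots,k-1$, consider the labelings of $T_{e_i}$ inside $(\beta_{i-1},\beta)$ with costs at most $B$. There are finitely many. Let $\beta_i$ be the least possible value of their largest label, or let $\beta_i=\beta$ if there are none.

No branch $T_{e_i}$ has a labeling inside $I_{e_i}=(\beta_{i-1},\beta_i)$ with costs at most $B$. For $i<k$ this holds by the choice of $\beta_i$. For $i=k$, such a labeling would imply $\beta_{k-1}<\beta$. It would then combine with the labelings that define $\beta_1,\dots,\beta_{k-1}$, contradicting the hypothesis.

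If $I_{e_i}$ is empty, give every edge of $T_{e_i}$ the empty interval. Otherwise, $e_i$ can be labeled with denominator $q(I_{e_i})$, independently of the labels below it. So the subtree below $e_i$ has no labeling inside $I_{e_i}$ with costs at most $B-q(I_{e_i})$. The induction hypothesis completes the subdivision. ∎

We now group the ranks by powers of two. For $0\le j\le\log h$, put
$$N_j=M_{2^j},\qquad a_j=2^j\sqrt{N_j},\qquad A=\sum_j a_j,\qquad\Phi=\sum_j a_j\sqrt{1+\log(A/a_j)}.$$
Since the profile is nonincreasing, $\Psi\le A\le2\Psi$. Jensen's inequality and the bound on the entropy of the distribution $(a_j/A)$ give
$$\Phi\le A\sqrt{1+\log(1+\log h)}.\tag{1}$$

The next proof truncates large values and integrates the rest, as in the inequality of Stein and Weiss [12] for sums of weakly integrable functions.

**Theorem 5.2.** *Every rooted ordered tree has a traditional monotone drawing of side at most $59\,\Phi=O(\Psi\sqrt{\log\log h})$.*

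*Proof.* By Lemma 5.1, there is a subdivision in which every leaf has price at least $S=S(T)$. All but finitely many $\theta\in(0,1)$ lie in the intervals of a unique path from the root to a leaf. Let $F_z(\theta)=q(I_e)$ if this path has an edge $e$ of rank $z$, and let $F_z(\theta)=0$ otherwise. Then $\sum_zF_z(\theta)\ge S$.

Put $K_j=12A/2^j$. Call $\theta$ *exceptional* if, for some $j$, its path has an edge $e$ of rank at least $2^j$ with $q(I_e)>K_j$. For fixed $j$, the topmost edges with this property form an antichain. By Observation 2.1 there are at most $N_j$ of them. By Lemma 2.5, their intervals have total length at most
$$\frac{6\sqrt{N_j}}{K_j}=\frac{a_j}{2A}.$$
Summing over $j$ shows that the set $G$ of non-exceptional points has measure at least $\frac12$.

Fix a rank $z$ with $2^j\le z<2^{j+1}$. Write $\kappa=\sqrt{N_j}$ and $t=\lceil\log(12A/a_j)\rceil$. On $G$ we have $F_z\le K_j\le2^t\kappa$.

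For $1\le r\le t$, let $m_r$ count the edges of rank $z$ with $2^{r-1}\kappa<q(I_e)\le2^r\kappa$. Then $\sum_rm_r\le N_j$. By Lemma 2.5, the intervals of these $m_r$ edges have total length at most $6\sqrt{m_r}/(2^{r-1}\kappa)$. Consequently,
$$\int_GF_z\le\kappa+12\sum_{r=1}^t\sqrt{m_r}\le\kappa+12\sqrt{tN_j}\le13\sqrt{tN_j}.$$

There are at most $2^j$ such ranks $z$, and $t\le5\,(1+\log(A/a_j))$. Therefore
$$\frac S2\le\int_G\sum_zF_z\le13\sqrt5\,\Phi.$$
This gives $S\le59\Phi$, and (1) gives the asymptotic form. ∎

**Corollary 5.3.** *Let $c$ and $\gamma>2$ be constants. Every rooted ordered tree with $M_z\le cn/z^\gamma$ for all $z$ has a traditional monotone drawing on an $O(\sqrt n)\times O(\sqrt n)$ grid.*

*Proof.* We have $a_j\le b_j:=\sqrt{cn}\,2^{-j(\gamma/2-1)}$, and $B=\sum_{j\ge0}b_j=O(\sqrt n)$. The function $x\sqrt{1+\log(B/x)}$ increases on $(0,B]$. Hence
$$\Phi\le\sum_jb_j\sqrt{1+\log(B/b_j)}=O\Big(\sum_jb_j\sqrt{j+1}\Big)=O(\sqrt n).\qquad∎$$

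This area is optimal, because $n$ grid points are needed. The corollary covers complete $k$-ary trees with $k\ge2$ and AVL trees. In both, a branch of rank $z$ has exponentially many edges in $z$, so $M_z$ decays exponentially.

**Corollary 5.4.** *If $T$ has any monotone grid drawing of side $s$, then for every order of the children it has a traditional monotone drawing of side $O\big((h+s\log h)\sqrt{\log\log h}\big)$.*

*Proof.* If $N_j\ge3$, Lemma 4.1 gives $a_j\le\sqrt{12}\,s$. The remaining $a_j$ add up to less than $3h$. Now apply (1) and Theorem 5.2. ∎

## 6 Ordered Trees That Need the Factor $\sqrt{\log\log n}$

We build a tree together with a subdivision of high price. The construction exploits Khinchin's observation [8] that the first $L$ partial quotients of a typical real number add up to about $L\log L$.

Write an irrational $\theta\in(0,1)$ as a continued fraction $[0;c_1,c_2,\dots]$. The denominators of its convergents satisfy $q_{-1}=0$, $q_0=1$ and $q_i=c_iq_{i-1}+q_{i-2}$. For a string $\sigma=(c_1,\dots,c_i)$, possibly empty, put $q_\sigma=q_i$. We use the following standard facts [9]. Probabilities refer to Lebesgue measure.

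- **(F1)** For an integer $t\ge1$, the numbers that begin with $\sigma$ and have $c_{i+1}\ge t$ are the irrationals of an interval. Its ends are Farey neighbors with denominators $q_i$ and $tq_i+q_{i-1}$. So every fraction inside it has denominator greater than $tq_i$.
- **(F2)** Given $c_1,\dots,c_i$, the probability that $c_{i+1}\ge t$ is $(q_i+q_{i-1})/(tq_i+q_{i-1})$. This lies between $1/t$ and $2/t$.
- **(F3)** For $i\ge0$ we have $q_i\le q_{i+1}\le2c_{i+1}q_i$ and $q_{i+2}\ge2q_i$. There are $O(Q^2)$ strings with $q_\sigma\le Q$.

Fix an integer $\rho\ge1$, and put
$$L=16^\rho,\qquad Z=2^{6L},\qquad S=ZL\rho/4.$$
Call $\sigma$ *small* if $q_\sigma\le Z$. The interval of numbers beginning with $\sigma$ splits into $\rho+1$ *shells* $I_{\sigma,0},\dots,I_{\sigma,\rho}$. The shell $I_{\sigma,r}$ corresponds to the next digits $c$ with $\min\{\rho,\lfloor\log c\rfloor\}=r$.

**Construction.**

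1. For each shell of each small string $\sigma$, create a path of $\lceil Z/q_\sigma\rceil$ edges. All of them carry that shell as their interval.
2. Hang the paths of the empty string from the root. Hang the paths of a small string $\sigma c$ from the lower end of the path whose shell $I_{\sigma,r}$ contains the digit $c$.
3. The part of a shell $I_{\sigma,r}$ that belongs to no small string $\sigma c$ is empty or a single interval, its *remainder*. Let $v$ be the lower end of the path of this shell. If $v$ has price at least $S$, attach one leaf to $v$ and give its edge the remainder. Otherwise call the remainder *poor*. Cut it at all fractions with denominator at most $S$, and attach one leaf to $v$ for each piece. Nothing is attached for an empty remainder.
4. Order the children of every vertex by their intervals.

This defines an ordered tree $T$ and a subdivision in which every leaf has price at least $S$. By Lemma 5.1, $S(T)\ge S$.

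**Lemma 6.1.** *The tree $T$ has $2^{O(L)}$ vertices, and $\Psi(T)=O(ZL\sqrt\rho)$.*

*Proof.* We first show that the poor remainders have total length $O(L^{-1/2})$. Put $Y_i=2^{\min\{\rho,\lfloor\log c_i\rfloor\}}$. By (F1), the path of a shell $I_{\sigma,r}$ contributes at least $2^rZ$ to the price. So an irrational $\theta$ can lie in a poor remainder only if
$$q_L>Z\qquad\text{or}\qquad Y_1+\dots+Y_L<L\rho/4.$$

Consider the first event. By (F2), given the earlier digits, the expectation of $\sqrt{c_i}$ is at most
$$1+\sum_{t\ge2}\big(\sqrt t-\sqrt{t-1}\big)\frac2t\le1+\sum_{u\ge1}u^{-3/2}<4.$$
By (F3), $\mathbb E\sqrt{q_L}\le(4\sqrt2)^L$. Since $\sqrt Z=8^L$, Markov's inequality bounds the probability of this event by $2^{-L/2}$.

For the second event, write $Y_i=1+\sum_{r=1}^\rho2^{r-1}\mathbf 1[c_i\ge2^r]$. By (F2), its expectation given the earlier digits is at least $\rho/2$. The differences between the $Y_i$ and these conditional expectations are uncorrelated and have mean zero. Each has variance at most $4^\rho=\sqrt L$. By Chebyshev's inequality, the second event has probability at most $L^{3/2}/(L\rho/4)^2=O(L^{-1/2})$.

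Distinct fractions with denominators at most $S$ are at least $1/S^2$ apart. So a poor remainder of length $\lambda$ yields at most $\lambda S^2+2$ leaves. There are $O(\rho Z^2)$ shells, and hence
$$M_1=O\big(\rho Z^2+S^2/\sqrt L\big).$$
As $\rho\le L^{1/4}$, this gives $\sqrt{M_1}=O(ZL)$.

Every edge of rank $z\ge2$ lies on the path of a shell, and each such path has at most one edge of rank $z$. By (F3), the edges on the paths of $\sigma$ have rank at most $1+8Z/q_\sigma\le9Z/q_\sigma$. Therefore $h\le9Z$, and $M_z=O(\rho Z^2/z^2)$ for $z\ge2$. It follows that
$$\sum_{z\ge2}\sqrt{M_z}=O(Z\sqrt\rho\,\log Z)=O(ZL\sqrt\rho).$$
The same estimates give $\sum_zM_z=O(S^2)=2^{O(L)}$. ∎

**Theorem 6.2.** *There are arbitrarily large rooted ordered trees for which every order-preserving monotone grid drawing has side $\Omega(\Psi\sqrt{\log\log n})$.*

*Proof.* Join a new root to the roots of five copies of $T$. The resulting tree $T^*$ has $\Psi(T^*)=\sqrt5\,(\Psi(T)+1)$.

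Consider an order-preserving monotone drawing of $T^*$. The five edges at the root have disjoint ranges, so one of these ranges lies in an open quadrant. After a rotation by a multiple of $\pi/2$, it is the first quadrant. The corresponding copy of $T$ is then drawn traditionally, up to a translation. Hence $W+H\ge S(T)\ge ZL\rho/4$.

By Lemma 6.1, the side is $\Omega(\Psi(T^*)\sqrt\rho)$, and $\log\log n=O(\log L)=O(\rho)$. Finally, $n\ge Z$, so the trees grow without bound as $\rho\to\infty$. ∎

## 7 Smallest Four-Quadrants Drawings of Ordered Trees

The condition of Lemma 2.2 can be checked one vertex at a time. This lets us optimize over all order-preserving monotone drawings, including those whose edges point in arbitrary directions.

**Theorem 7.1.** *Given an ordered tree, an order-preserving monotone grid drawing of minimum side, or on a grid with the fewest points, can be computed in polynomial time. The same holds for traditional drawings, and for unordered trees of bounded degree.*

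*Proof.* Root the tree arbitrarily if it has no root. By Theorem 3.3, it suffices to test the polynomially many grids with at most $n^2$ points. Fix one of them. Let $\Delta$ be the set of the $O(n^2)$ directions between its points.

Take an edge $e$, a grid point $p$, and an arc $C$ with ends in $\Delta$. Call $(e,p,C)$ *realizable* if $T_e$ has an order-preserving monotone drawing in the grid with the tail of $e$ at $p$ and $R(e)=C$. We find all realizable triples from the bottom up.

Let $e_1,\dots,e_k$ be the edges leaving the head of $e$. Suppose that this head is placed at $p'\ne p$, and cut the circle of directions at the direction of $p-p'$. A monotone downward path starting at $p'$ remains monotone when $e$ is prepended if and only if its span avoids the cut. By Lemma 2.2, $(e,p,C)$ is therefore realizable exactly when there are a point $p'\neq p$ and realizable triples $(e_i,p',C_i)$ such that:

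- the arcs $C_1,\dots,C_k$ are disjoint, avoid the cut, and follow it counterclockwise in this order; and
- $C$ is the smallest arc that avoids the cut and contains the direction of $p'-p$ and all the $C_i$.

For fixed $e$, $p$ and $p'$, scan $i=1,\dots,k$ and keep all attainable pairs consisting of the start of $C_1$ and the end of $C_i$. This takes polynomial time. At the root, perform the same scan for every position and every cut between consecutive directions of $\Delta$. Back-pointers recover a drawing.

For traditional drawings, allow only vectors with positive coordinates, fix the root at the origin, and cut there at $(-1,-1)$. For unordered trees of bounded degree, try every order of the children in each scan. ∎

In particular, drawings that meet the bound of Theorem 5.2 can be found in polynomial time.

## 8 Conclusion and Open Problems

Trees with $n$ vertices and depth at most $h$ need area $\Theta(nh)$ for their monotone drawings in the worst case. The traditional conventions cost only a constant factor in this bound. In terms of the profile, the worst ratio between the optimal side of an ordered tree and $\Psi$ is $\Theta(\sqrt{\log\log n})$. The following questions remain open.

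1. Proposition 4.3 leaves a factor of two. If the children may be reordered, is side $(1+o(1))\,\pi\sqrt{nh/6}$ always enough when $h=o(n)$?
2. The proof of Theorem 6.2 depends on the prescribed order. Does every unordered tree have a monotone drawing of side $O(\Psi)$? This would match Proposition 4.4 up to an additive $O(h)$.
3. Can the optimal side for unordered trees of unbounded degree be computed, or approximated within a constant factor, in polynomial time?
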